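\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CSP{\operatorname{CSP}}

\begin{document}

\begin{frontmatter}
\title{Sinkless digraphs with few subpowers have a near-unanimity polymorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for $k\geq 3$, a finite digraph without sinks that has a $k$-edge
polymorphism also has a $k$-ary near-unanimity polymorphism. It follows that the
theorem of Mar\'oti and Z\'adori, by which congruence modularity implies near
unanimity for reflexive digraphs, holds for all smooth digraphs and for all
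undirected graphs with loops allowed.
\end{abstract}

\begin{keyword}
smooth digraph \sep edge polymorphism \sep near unanimity \sep congruence
modularity \sep CSP

\MSC[2020] 08B10 \sep 08A70 \sep 05C20 \sep 68Q17
\end{keyword}
\end{frontmatter}

\section{Introduction}

The polymorphisms of a finite relational structure determine the complexity of
its Constraint Satisfaction Problem (CSP), and they also tell us which algorithms
solve it. A near-unanimity polymorphism means that local consistency checking is
enough \cite{FV}. An edge polymorphism is a weaker requirement. It characterizes
the structures with \emph{few subpowers} \cite{BIMMVW}, which include systems of
linear equations over finite fields, and it yields an algorithm resembling
Gaussian elimination \cite{IMMVW}. By a theorem of Barto \cite{Barto}, a finite
structure with finitely many relations has an edge polymorphism exactly when its
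polymorphism algebra generates a congruence modular variety.

For several classes of digraphs, congruence modularity is known to force near
unanimity. Larose and Z\'adori \cite{LZ} proved this for posets, Larose, Loten and
Z\'adori \cite{LLZ} for reflexive graphs, and Mar\'oti and Z\'adori \cite{MZ} for
all reflexive digraphs. Kazda \cite{Kazda} obtained a ternary near-unanimity
polymorphism for an arbitrary digraph from the stronger assumption of a Maltsev
polymorphism. Some such restriction is needed: the construction of Bul\'\i n,
Deli\'c, Jackson and Niven \cite{BDJN} produces digraphs that have an edge
polymorphism and no near-unanimity polymorphism.

The natural class beyond reflexive digraphs is that of \emph{smooth} digraphs,
which have neither sinks nor sources (see \cite{BKN} for their role in the theory
of CSP). Gyenizse, Mar\'oti and Z\'adori \cite{GMZ} extended a connectivity result
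used in \cite{MZ} to connected smooth digraphs of algebraic length one. As far as
we know, it has remained open whether the main theorem of \cite{MZ} extends as
well. (We remember this as a conjecture from lectures of Mar\'oti, but we have no
printed reference for it.)

In this paper we answer the question affirmatively. It is enough to forbid sinks,
no assumption on connectivity or algebraic length is needed, and a $k$-edge
polymorphism with $k\geq3$ gives a near-unanimity polymorphism of the same arity
$k$.

We prove this by taking two homomorphisms that almost extend a given partial map,
and forcing them to agree at one vertex modulo finer and finer equivalence
relations. Each step modifies one of the homomorphisms with the help of two
directed walks. The equivalences are the reachability relations of Malni\v c,
Maru\v si\v c, Seifter, \v Sparl and Zgrabli\v c \cite{MMSSZ}. The first of them is
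the transitive closure of the relation $R^+$ from \cite{Kazda}, where one also
finds the technique of solving the problem on a quotient by such a relation and
lifting the solution.

Section~\ref{secCSP} describes what the result means for the CSP.

\section{Preliminaries}

Apart from Barto's theorem, which we need only for the corollaries on congruence
modularity, our arguments are elementary. See \cite{BS} for background in
universal algebra and \cite{Larose} for a survey of digraph polymorphisms.

All digraphs are finite and may have loops. We write $x\to y$ if $(x,y)$ is an
edge. A \emph{sink} is a vertex with no outgoing edge, a \emph{source} is a vertex
with no incoming edge, and a digraph is \emph{sinkless} if it has no sink. By
connected we mean weakly connected.

\begin{definition}
A \emph{homomorphism} from $H$ to $G$ is a map $f:V(H)\to V(G)$ such that $u\to v$
implies $f(u)\to f(v)$. The digraph $G^n$ has vertex set $V(G)^n$, with
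$\bar x\to\bar y$ iff $x_i\to y_i$ for all $i$. A \emph{polymorphism} of $G$ is a
homomorphism from some $G^n$ to $G$. A relation on $V(G)$ is \emph{compatible} if
it is closed under the coordinatewise application of all polymorphisms of $G$.
\end{definition}

We will use three standard facts. Applying a polymorphism of $G$ pointwise to
homomorphisms from $H$ to $G$ gives a homomorphism. A relation defined from
compatible relations by conjunction and existential quantification is compatible.
The transitive closure of a reflexive compatible binary relation is compatible.

\begin{definition}
For $k\geq 3$, a $k$-ary polymorphism $M$ is a \emph{near-unanimity polymorphism}
if for all $x,y\in V(G)$ we have
\[
M(y,x,\dots,x)=M(x,y,x,\dots,x)=\dots=M(x,\dots,x,y)=x.
\]
\end{definition}

\begin{definition}
For $k\geq 2$, a \emph{$k$-edge polymorphism} is a $(k+1)$-ary polymorphism $e$
such that for all $x,y\in V(G)$ we have
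\begin{align*}
e(y,y,x,x,\dots,x)&=x,\\
e(y,x,y,x,\dots,x)&=x,\\
e(x,\dots,x,y,x,\dots,x)&=x\qquad\text{with $y$ in position $i$, for $4\leq i\leq k+1$.}
\end{align*}
\end{definition}

Up to the order of arguments, a $2$-edge polymorphism is a Maltsev polymorphism.
Adding a dummy last argument turns a $k$-edge polymorphism into a $(k+1)$-edge
polymorphism. Adding a dummy first argument turns a $k$-ary near-unanimity
polymorphism into a $k$-edge polymorphism.

Following \cite{BIMMVW}, we derive two more polymorphisms from an edge
polymorphism $e$. Let $d_0(x,y)=y$ and
\[
d_{j+1}(x,y)=e(x,d_j(x,y),x,\dots,x).
\]
For fixed $x$, the map $d_j(x,\cdot)$ is the $j$-th iterate of $d_1(x,\cdot)$. As
$G$ is finite, there is an $\ell\geq 1$ such that $d_\ell(x,\cdot)$ equals its own
square for every $x$. Put $d=d_\ell$ and
\[
p(x,y,z)=e(d_{\ell-1}(x,y),d_{\ell-1}(x,z),x,\dots,x).
\]
Then $d(x,x)=x$ and
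\begin{equation}\label{eqPD}
p(x,y,y)=x,\qquad p(x,x,y)=d(x,y),\qquad d(x,d(x,y))=d(x,y).
\end{equation}
We call $(x,y)$ a \emph{minority pair} if $d(x,y)=y$. By (\ref{eqPD}), the pair
$(x,d(x,y))$ is always a minority pair.

An \emph{oriented walk} is a sequence of vertices $x_0,\dots,x_s$ in which each
step is declared to be either \emph{forward}, with $x_{i-1}\to x_i$, or
\emph{backward}, with $x_i\to x_{i-1}$. The walk starts at \emph{height} $0$. Each
forward step raises the height by one and each backward step lowers it by one. The
walk is \emph{$n$-bounded} if all its heights lie in $\{0,\dots,n\}$. A
\emph{directed walk} has only forward steps. Note that homomorphisms send oriented
walks to oriented walks with the same heights.

\section{Sinkless digraphs with few subpowers have near unanimity}

Up to the end of the proof of Proposition~\ref{propExtension}, $G$ is a sinkless
digraph with a $k$-edge polymorphism $e$, where $k\geq 3$, and $p,d$ are as above.
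Our starting point is a computation familiar from the theory of congruence modular
varieties.

\begin{observation}\label{obsHalving}
Let $T$ be a symmetric compatible binary relation such that $x\mathrel T y$ implies
$x\mathrel T x$. If a minority pair lies in the transitive closure of $T$, then it
lies in $T$.
\end{observation}
\begin{proof}
Let $(x,y)$ be such a pair and let $m\geq1$ be least with $(x,y)\in T^m$. Suppose
that $m\geq 2$ and put $r=\lceil m/2\rceil<m$. There is a vertex $z$ such that
$(x,x)$, $(x,z)$ and $(y,z)$ all lie in the compatible relation $T^r$. Applying
$p$ to these three pairs, we see that $T^r$ contains
$(p(x,x,y),p(x,z,z))=(y,x)$. As $T^r$ is symmetric, this contradicts the choice of
$m$.
\end{proof}

\begin{definition}
For $n\geq 0$ and $x,y\in V(G)$, write $x\sim_n y$ if some $n$-bounded oriented
walk from $x$ to $y$ ends at height $0$. Write $x\mathrel{T_n}y$ if there are
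edges $x\to x'$ and $y\to y'$ with $x'\sim_n y'$.
\end{definition}

Each $\sim_n$ is an equivalence relation contained in $\sim_{n+1}$, and $\sim_0$ is
equality. Each $T_n$ is symmetric, and it is reflexive because $G$ has no sinks.

\begin{lemma}\label{lemCompatible}
For every $n$, the relation $\sim_{n+1}$ is the transitive closure of $T_n$, and the
relations $\sim_n$ and $T_n$ are compatible.
\end{lemma}
\begin{proof}
Clearly, $T_n$ is contained in $\sim_{n+1}$. Conversely, take a walk witnessing
$x\sim_{n+1}y$ and cut it at each visit to height $0$. Every piece starts with a
forward step, ends with a backward step, and stays at heights $1,\dots,n+1$ in
between. Its two ends are therefore $T_n$-related.

Compatibility follows by induction. If $\sim_n$ is compatible, then so is $T_n$,
and so is the transitive closure $\sim_{n+1}$ of $T_n$.
\end{proof}

The next two lemmas provide directed walks that meet above and below a minority
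pair.

\begin{lemma}\label{lemAbove}
Let $(y,z)$ be a minority pair with $y\sim_n z$. Then there are directed walks of
length $n$ from $y$ and from $z$ that end in the same vertex.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\geq1$. By
Lemma~\ref{lemCompatible} and Observation~\ref{obsHalving}, we have
$y\mathrel{T_{n-1}}z$. Choose edges $y\to y'$ and $z\to z'$ with $y'\sim_{n-1}z'$,
and put $z''=d(y',z')$. Then $z=d(y,z)\to z''$ and
$z''\sim_{n-1}d(y',y')=y'$. Since $(y',z'')$ is a minority pair, the induction
hypothesis applies to it.
\end{proof}

\begin{lemma}\label{lemBelow}
Let $(y,z)$ be a minority pair. Assume that $x\to y$, $x'\to z$ and
$x\sim_{n+1}x'$. Then there is a minority pair $(y_0,z_0)$ such that
$y_0\sim_n y$, $z_0\sim_n z$, and $y_0,z_0$ have a common in-neighbor.
\end{lemma}
\begin{proof}
Write $a\mathrel T b$ if some vertex has an out-neighbor in the $\sim_n$-class of
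$a$ and an out-neighbor in the $\sim_n$-class of $b$. This relation satisfies the
assumptions of Observation~\ref{obsHalving}.

By Lemma~\ref{lemCompatible}, there are vertices $x=x_0,x_1,\dots,x_r=x'$, with
$r\geq1$, and edges $x_{i-1}\to a_i$ and $x_i\to b_i$ with $a_i\sim_n b_i$. The
vertices $x_0,\dots,x_r$ witness, in this order, that
\[
y\mathrel T a_1\mathrel T a_2\mathrel T\cdots\mathrel T a_r\mathrel T z.
\]
Observation~\ref{obsHalving} gives $y\mathrel T z$. Hence there are edges
$q\to y_0$ and $q\to z_1$ with $y_0\sim_n y$ and $z_1\sim_n z$. Put
$z_0=d(y_0,z_1)$. Then $(y_0,z_0)$ is a minority pair, $q=d(q,q)\to z_0$, and
$z_0\sim_n d(y,z)=z$.
\end{proof}

We now describe the parts of a digraph on which we will modify homomorphisms.

\begin{definition}
Let $H$ be a digraph, $v\in V(H)$ and $n\geq 0$. The \emph{region} $W(v,n)$ is the
set of all pairs $(u,h)$ such that some $n$-bounded oriented walk from $v$ to $u$
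ends at height $h$. We say that $u$ \emph{occurs} in the region if
$(u,h)\in W(v,n)$ for some $h$. The region is \emph{open above} if it contains a
pair $(u,n)$ where $u$ is not a sink of $H$. It is \emph{open below} if it contains
a pair $(u,0)$ where $u$ is not a source of $H$.
\end{definition}

A vertex may occur in a region at several different heights.

\begin{observation}\label{obsRegion}
Let $f,g$ be homomorphisms from $H$ to $G$ and let $(u,h)\in W(v,n)$.
\begin{enumerate}
\item If $f(u)=g(u)$, then $f(v)\sim_n g(v)$.
\item If $h=0$, then $W(u,n)=W(v,n)$ and $f(u)\sim_n f(v)$.
\end{enumerate}
\end{observation}
\begin{proof}
Fix a walk witnessing $(u,h)\in W(v,n)$. For (1), follow its image under $f$ and
return along its image under $g$. For (2), note that the walk can be traversed in
either direction and followed by any other $n$-bounded walk, and that its image
under $f$ witnesses $f(v)\sim_n f(u)$.
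\end{proof}

\begin{lemma}\label{lemMove}
Let $f$ be a homomorphism from $H$ to $G$ and let $W=W(v,n)$ be a region in $H$. Let
$y_0\to\dots\to y_n$ and $z_0\to\dots\to z_n$ be directed walks in $G$. If $W$ is
open above, assume that $y_n,z_n$ have a common out-neighbor. If $W$ is open below,
assume that $y_0,z_0$ have a common in-neighbor. Put $\tau_h(x)=p(x,y_h,z_h)$ and
\[
f^*(u)=(\tau_{h_s}\circ\dots\circ\tau_{h_1})(f(u)),
\]
where $h_1<\dots<h_s$ are all the heights at which $u$ occurs in $W$. (Thus
$f^*(u)=f(u)$ if $u$ does not occur.) Then $f^*$ is a homomorphism from $H$ to $G$.
\end{lemma}
\begin{proof}
If $W$ is open above, let $y_{n+1}=z_{n+1}$ be the common out-neighbor. If $W$ is
open below, let $y_{-1}=z_{-1}$ be the common in-neighbor. Define $\tau_{n+1}$ and
$\tau_{-1}$ by the same formula in these cases. By (\ref{eqPD}), both are the
identity map. As $p$ is a polymorphism, we have
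\begin{equation}\label{eqTau}
x\to x'\quad\Longrightarrow\quad\tau_h(x)\to\tau_{h+1}(x')
\end{equation}
whenever $\tau_h$ and $\tau_{h+1}$ are defined.

Take an edge $u\to u'$ of $H$. For $0\leq h<n$ we have $(u,h)\in W$ iff
$(u',h+1)\in W$. Let $K$ be the set of all $h\in\{-1,\dots,n\}$ such that
$(u,h)\in W$ or $(u',h+1)\in W$. If $-1\in K$, then $W$ is open below, and if
$n\in K$, then $W$ is open above. So $\tau_h$ and $\tau_{h+1}$ are defined for all
$h\in K$.

Since $\tau_{-1}$ is the identity, we get $f^*(u)$ from $f(u)$ by applying $\tau_h$
for all $h\in K$ in increasing order. Since $\tau_{n+1}$ is the identity, we get
$f^*(u')$ from $f(u')$ by applying $\tau_{h+1}$ for all $h\in K$ in increasing
order. Starting from $f(u)\to f(u')$ and using (\ref{eqTau}) once for each
$h\in K$, we obtain $f^*(u)\to f^*(u')$.
\end{proof}

We can now prove the extension property from which the main theorem follows.

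\begin{proposition}\label{propExtension}
Let $H$ be a digraph, $P\subseteq V(H)$ and $c:P\to V(G)$. Suppose that every
restriction of $c$ to at most $k-1$ vertices extends to a homomorphism from $H$ to
$G$. Then so does $c$.
\end{proposition}

\begin{proof}
Take a counterexample in which $P=\{w_1,\dots,w_r\}$ is as small as possible, and
write $c_i=c(w_i)$. Then $r\geq k\geq 3$. By minimality, all of $P$ lies in one
component of $H$, and this component is itself a counterexample. We may therefore
assume that $H$ is connected.

Let $S_i$ be the set of homomorphisms from $H$ to $G$ that agree with $c$ on
$P\setminus\{w_i\}$. Again by minimality, each $S_i$ is nonempty. Fix $t_i\in S_i$
for $3\leq i\leq k$. Let $S$ be the set of all homomorphisms $g$ from $H$ to $G$
such that
\begin{itemize}
\item $g(w_i)=c_i$ for all $i\geq 3$, and
\item $g(w_2)=t(w_2)$ for some $t\in S_2$.
\end{itemize}
The set $S$ contains $S_2$, so it is nonempty. The first claim is a version of the
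parallelogram argument for edge terms (see \cite{BIMMVW,KS}).

\begin{claim}\label{claimApart}
If $f\in S_1$ and $g\in S$, then $f(w_1)\neq g(w_1)$ and $d(f,g)\in S$.
\end{claim}

Let $a=f(w_1)$ and $b=g(w_2)$, and choose $t\in S_2$ with $t(w_2)=b$. Consider the
homomorphisms
\[
g_1=e(g,f,t,t_3,\dots,t_k),\qquad g_2=e(f,t,f,t_3,\dots,t_k).
\]
At a vertex $w_i$ with $i\geq3$, all the arguments take the value $c_i$, except
possibly the one in position $i+1\geq 4$. Hence $g_1(w_i)=g_2(w_i)=c_i$.

If $g(w_1)=a$, then
\[
g_1(w_1)=e(a,a,c_1,c_1,\dots,c_1)=c_1,\qquad
g_1(w_2)=e(b,c_2,b,c_2,\dots,c_2)=c_2.
\]
So $g_1$ extends $c$, which is impossible. Next, we have
\[
g_2(w_1)=e(a,c_1,a,c_1,\dots,c_1)=c_1,\qquad
g_2(w_2)=e(c_2,b,c_2,\dots,c_2)=d_1(c_2,b).
\]
Thus $g_2\in S_2$, and $g_2$ agrees with $d_1(f,g)$ at $w_2$. Since $d_1(f,g)$
sends $w_i$ to $c_i$ for $i\geq3$, we get $d_1(f,g)\in S$. Repeating this $\ell$
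times gives $d(f,g)\in S$, and the claim is proved.

\medskip
Call $(v,n)$ a \emph{window of depth $n$} if $w_1$ occurs in $W(v,n)$ and some
vertex occurs in $W(v,n)$ at height $n$. Given $(f,g)\in S_1\times S$, call the
window $(v,n)$ \emph{bad} if $f(v)\not\sim_n g(v)$. By Claim~\ref{claimApart}, the
window $(w_1,0)$ is bad for every such pair.

\begin{claim}\label{claimFree}
If $(v,n)$ is a bad window, then no $w_i$ with $i\geq 2$ occurs in $W(v,n)$, and
$n<2|V(H)|$.
\end{claim}

We use Observation~\ref{obsRegion}(1). If $w_i$ occurs for some $i\geq3$, then
$f(w_i)=g(w_i)$ gives $f(v)\sim_n g(v)$. If $w_2$ occurs, choose $t\in S_2$ with
$t(w_2)=g(w_2)$. The maps $f$ and $t_3$ agree at $w_2$, the maps $t_3$ and $t$ agree
at $w_1$, and the maps $t$ and $g$ agree at $w_2$. Therefore
\[
f(v)\sim_n t_3(v)\sim_n t(v)\sim_n g(v).
\]
In both cases the window is not bad.

Finally, suppose that $n\geq2|V(H)|$. A walk that reaches height $n$ passes through
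height $|V(H)|$. As $H$ is connected, we can continue from there to $w_2$ in fewer
than $|V(H)|$ steps, and the resulting walk is $n$-bounded. So $w_2$ occurs in
$W(v,n)$, which we have just excluded. This proves the claim.

\medskip
Now choose $(f,g)\in S_1\times S$ so that the largest depth $n$ of a bad window is
as small as possible and, subject to this, so that there are as few bad windows of
depth $n$ as possible. Replacing $g$ by $d(f,g)\in S$ creates no new bad window,
because $f(u)\sim_m g(u)$ implies $d(f(u),g(u))\sim_m f(u)$. We may thus assume
that $(f(u),g(u))$ is a minority pair for every $u\in V(H)$.

Fix a bad window $(v,n)$ and let $W=W(v,n)$. We will construct walks for which
Lemma~\ref{lemMove} applies.

Suppose first that $W$ is open below. By Observation~\ref{obsRegion}(2), every $u$
with $(u,0)\in W$ gives a bad window $(u,n)$ with the same region. So we may assume
that $v$ itself has an in-neighbor $v'$. The region $W(v',n+1)$ contains $(u,h+1)$
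for all $(u,h)\in W$. Hence $(v',n+1)$ is a window, and it is too deep to be bad,
that is, $f(v')\sim_{n+1}g(v')$. Lemma~\ref{lemBelow} now gives a minority pair
$(y_0,z_0)$ with a common in-neighbor such that
\begin{equation}\label{eqBottom}
y_0\sim_n f(v),\qquad z_0\sim_n g(v).
\end{equation}
If $W$ is not open below, we let $y_0=f(v)$ and $z_0=g(v)$. This is also a minority
pair satisfying (\ref{eqBottom}).

Suppose next that $W$ is open above. Then $(v,n+1)$ is a window, and it is not bad.
Together with (\ref{eqBottom}), this gives $y_0\sim_{n+1}z_0$. By
Lemma~\ref{lemAbove}, there are directed walks $y_0\to\dots\to y_{n+1}$ and
$z_0\to\dots\to z_{n+1}$ with $y_{n+1}=z_{n+1}$. If $W$ is not open above, we take
any directed walks $y_0\to\dots\to y_n$ and $z_0\to\dots\to z_n$. They exist
because $G$ is sinkless.

Let $\tau_h$ and $f^*$ be given by Lemma~\ref{lemMove}. By Claim~\ref{claimFree},
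the homomorphism $f^*$ agrees with $f$ on $P\setminus\{w_1\}$, so $f^*\in S_1$. It
remains to compare the bad windows of $(f^*,g)$ with those of $(f,g)$.

\begin{claim}\label{claimEffect}
Let $(u,m)$ be a window with $m\geq n$ and let $(u,h)\in W$. Unless $m=n$ and $h=0$,
we have $\tau_h(x)\sim_m x$ for all $x\in V(G)$.
\end{claim}

If $W$ is open above, then the walks from $y_h$ and $z_h$ meet after $n+1-h$ steps.
Unless $m=n$ and $h=0$, we have $n+1-h\leq m$. Hence $y_h\sim_m z_h$ and
\[
\tau_h(x)=p(x,y_h,z_h)\sim_m p(x,y_h,y_h)=x.
\]
If $W$ is not open above, then no $n$-bounded walk from $v$ that ends at height $n$
can be continued by a forward step. So every oriented walk from $v$ with nonnegative
heights is $n$-bounded. Follow a walk witnessing $(u,h)\in W$, and then an
$m$-bounded walk from $u$ that reaches height $m$. We get $h+m\leq n$, which forces
$m=n$ and $h=0$. This proves the claim.

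\medskip
Consider a window $(u,m)$ with $m\geq n$. If $m>n$ or $(u,0)\notin W$, then
Claim~\ref{claimEffect} gives $f^*(u)\sim_m f(u)$. Such a window is bad for
$(f^*,g)$ iff it is bad for $(f,g)$.

Otherwise $m=n$ and $(u,0)\in W$. In the definition of $f^*(u)$, the map $\tau_0$
is applied first, and by Claim~\ref{claimEffect} the later maps do not change the
$\sim_n$-class. Using Observation~\ref{obsRegion}(2) and (\ref{eqBottom}), we
obtain
\[
f^*(u)\sim_n p(f(u),y_0,z_0)\sim_n p(f(v),f(v),g(v))=d(f(v),g(v))=g(v)\sim_n g(u).
\]
So this window is not bad for $(f^*,g)$. In particular, $(v,n)$ is no longer bad.

We have shown that $(f^*,g)$ has no bad window of depth greater than $n$, and that
it has fewer bad windows of depth $n$ than $(f,g)$. This contradicts the choice of
$(f,g)$.
\end{proof}

The last step is the usual passage from an extension property to near unanimity
(see \cite{BP,FV}).

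\begin{theorem}\label{thmMain}
Let $k\geq3$ and let $G$ be a digraph that has no sinks or has no sources. Then $G$
has a $k$-edge polymorphism iff it has a $k$-ary near-unanimity polymorphism.
\end{theorem}
\begin{proof}
We noted the ``if'' part in the Preliminaries. For the converse, we may assume that
$G$ is sinkless, since reversing all edges does not change the polymorphisms.

Let $H=G^k$ and let $P$ be the set of tuples in which at least $k-1$ entries are
equal. Let $c$ send such a tuple to its repeated entry. Given at most $k-1$ tuples
from $P$, there is a coordinate in which each of them has its repeated entry. The
projection onto this coordinate is a homomorphism that agrees with $c$ on these
tuples. By Proposition~\ref{propExtension}, the map $c$ extends to a homomorphism
from $G^k$ to $G$, and this is a near-unanimity polymorphism.
\end{proof}

To reach congruence modularity, we need the theorem of Barto \cite{Barto}: if the
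algebra of all polymorphisms of a finite structure with finitely many relations
generates a congruence modular variety, then the structure has a $k$-edge
polymorphism for some $k$.

\begin{corollary}\label{corModular}
Let $G$ be a digraph that has no sinks or has no sources, for example a smooth
digraph. Let $\mathcal V$ be the variety generated by its algebra of polymorphisms.
The following are equivalent:
\begin{enumerate}
\item $\mathcal V$ is congruence modular,
\item $G$ has an edge polymorphism,
\item $G$ has a near-unanimity polymorphism,
\item $\mathcal V$ is congruence distributive.
\end{enumerate}
\end{corollary}
\begin{proof}
Barto's theorem gives (1)$\Rightarrow$(2), and Theorem~\ref{thmMain} gives
(2)$\Rightarrow$(3). Every variety with a near-unanimity term is congruence
distributive \cite{Mitschke}, and distributive lattices are modular.
\end{proof}

Undirected graphs need a separate word only because they may have isolated
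vertices.

\begin{corollary}\label{corUndirected}
Theorem~\ref{thmMain} and Corollary~\ref{corModular} hold for every undirected graph
with loops allowed, viewed as a symmetric digraph.
\end{corollary}
\begin{proof}
The vertices that lie on some edge form a compatible set and induce a sinkless
digraph $G'$. A $k$-edge polymorphism of $G$ restricts to $G'$, so $G'$ has a
$k$-ary near-unanimity polymorphism. A tuple with an entry outside $G'$ lies on no
edge of $G^k$. We may therefore extend the polymorphism to such tuples in any way
that respects the near-unanimity identities. The proof of
Corollary~\ref{corModular} then applies unchanged.
\end{proof}

\section{Sinkless digraphs and the CSP}\label{secCSP}

Let $G_c$ denote $G$ together with all its singleton unary relations. The problem
$\CSP(G_c)$ is equivalent to asking whether a given partial map from an input
digraph $H$ to $G$ extends to a homomorphism. It is also known as the retraction
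problem for $G$.

If $G$ has an edge polymorphism, then the algorithm of \cite{IMMVW} solves this
problem in polynomial time. For general digraphs we cannot replace that algorithm
by local consistency checking, because the examples of \cite{BDJN} encode linear
equations. This changes once we exclude sinks. Barto, Kozik and Willard \cite{BKW}
proved that the CSP of a finite structure with a near-unanimity polymorphism has
bounded pathwidth duality, so its complement is definable in linear Datalog. As
near-unanimity polymorphisms preserve all singletons, we get the following.

\begin{corollary}
Let $G$ be a digraph without sinks, a digraph without sources, or an undirected
graph with loops allowed. If the polymorphism algebra of $G$ generates a congruence
modular variety, then the complement of $\CSP(G_c)$ is definable in linear Datalog.
In particular, $\CSP(G_c)$ is solvable in nondeterministic logarithmic space.
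\end{corollary}

\section{Conclusions and open problems}

We have seen that a digraph with few subpowers and no near-unanimity polymorphism
must contain both a sink and a source. By \cite{BDJN}, such digraphs exist. It is
also essential that there is only one relation. On $\mathbb Z_2^2$, take the
relation ``having the same first coordinate'' and the graph of a linear map of
order three. Both relations are smooth and both are preserved by $x+y+z$. However,
they define the three nontrivial congruences of the group $\mathbb Z_2^2$, which
generate a nondistributive lattice. So there is no near-unanimity polymorphism.

Theorem~\ref{thmMain} does not contain the theorem of \cite{Kazda}, as a digraph with
a Maltsev polymorphism may have both sinks and sources. We would like to see a
common generalization. A candidate hypothesis is that every vertex that starts an
$n$-bounded oriented walk reaching height $n$ also starts a directed walk of length
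$n$.

Two further questions concern the method. First, can
Corollary~\ref{corModular} be proved without Barto's theorem? Second, does a quasi
edge polymorphism of an $\omega$-categorical sinkless digraph give a quasi
near-unanimity polymorphism? The proof of Lemma~\ref{lemMove} does not carry over to
that setting, because it needs the identity $p(x,y,y)=x$ at values produced by $p$
itself.

\end{document}
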